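\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\de{\delta}
\def\ve{\varepsilon_0}
\def\al{\alpha}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\na{\nabla}
\def\les{\lesssim}
\def\A{\mathcal A}
\def\F{\mathcal F}

\begin{document}

\title{On the lifespan of short pulse solutions to the 3D quasilinear wave equation
$-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0$: sharp asymptotics, critical threshold and focusing shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Yin proved that solutions of $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ in three space dimensions, with short pulse data of width $\de$ and amplitude $\de^{1-\ve}$, form shocks when $1\le p\le p_c=\frac1{1-\ve}$, provided that the data satisfy an outgoing constraint and a largeness condition. We drop both assumptions and find the exact asymptotics of the lifespan for every $p\in\mathbb N$. For $p<p_c$, every nonzero pulse forms a shock. For $p=p_c$, an outgoing pulse forms a shock above an explicit threshold and exists globally below it. For every $p$, including $p>p_c$, a pulse with a nonzero incoming part forms a shock before it reaches the origin. No symmetry or nondegeneracy is assumed.
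\end{abstract}

\noindent{\bf Keywords:} Short pulse, lifespan, critical threshold, focusing, shock formation, good unknown

\noindent{\bf Mathematical Subject Classification:} 35L05, 35L67, 35L72

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
-\big(1+(\p_t\phi)^p\big)\p_t^2\phi+\Delta\phi=0,\qquad t\ge1,\ x\in\mathbb R^3,
\end{equation}
with data
\begin{equation}\label{data}
(\phi,\p_t\phi)(1,x)=\big(\de^{2-\ve}\phi_0^\de(\rho,\om),\ \de^{1-\ve}\phi_1^\de(\rho,\om)\big),\qquad \rho=\frac{r-1}{\de}.
\end{equation}
Here $p\ge1$ is an integer, $0<\ve<1$, $r=|x|$ and $\om=x/r$. The profiles $\phi_i^\de\in C^\infty(\mathbb R\times\mathbb S^2)$ are supported in $[-1,0]\times\mathbb S^2$ and converge in every $C^j$ to limits $\phi_i$ as $\de\to0$. The main example is $\phi_i^\de=\phi_i$. Dependence on $\de$ is allowed in order to cover the data constructed in \cite{LY}. The lifespan $T_\de$ is the supremum of those $T$ for which there is a smooth solution on $[1,T)\times\mathbb R^3$ with $1+(\p_t\phi)^p>0$. Put
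\[
p_c=\frac1{1-\ve},\qquad \ell=\de^{1-(1-\ve)p},\qquad \la=\min\{1,\ell\}.
\]

Short pulse data go back to Christodoulou \cite{Ch2}. Miao and Yu \cite{MY} used them to produce incoming shocks for $p=2$, $\ve=\frac12$. For general $p$, the problem was studied under the outgoing constraint
\begin{equation}\label{constraint}
(\p_t+\p_r)^j\phi(1,x)=O(\de^{2-\ve}\la^{-j}),\qquad j=1,2.
\end{equation}
Ding, Lu and Yin \cite{DLY} showed that then $T_\de=\infty$ for $p>p_c$. Lu and Yin \cite{LY} showed that for $p\le p_c$ a shock forms before $t=1+\ell$ if, in addition,
\begin{equation}\label{large}
\max\phi_1^{p-1}\p_\rho\phi_1>\frac2p\quad(p<p_c),\qquad
\max\phi_1^{p-1}\p_\rho\phi_1>\frac{(p-1)2^p}{(2^{p-1}-1)p}\quad(p=p_c).
\end{equation}

The closest later results are two papers of Ding, Xin and Yin. In \cite{DXY1} they prove shock formation for steady supersonic potential flow with arbitrary nonzero short pulse data, with an upper bound for the blow-up distance. They remark that their method also removes the constraints in \cite{MY,LY}. In \cite{DXY2} they treat outgoing pulses for 2D equations with higher order null conditions, and give explicit asymptotic upper bounds for the lifespan. At the critical exponent they need a largeness condition, which is the analogue of $M_+>p-1$ below. The main theorems of \cite{LY,DXY1,DXY2} give no matching lower bound for the lifespan. They also say nothing about critical data that fail the largeness condition, or about unconstrained data when $p>p_c$. We address these three questions for \eqref{eq}.

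Define the outgoing and incoming profiles and their compression rates by
\begin{equation}\label{FM}
F_\pm=\tfrac12(\phi_1\mp\p_\rho\phi_0),\qquad M_\pm=\tfrac12\max_{\rho,\om}\big\{\pm\p_\rho(F_\pm^p)\big\},
\end{equation}
and define $F_\pm^\de,M_\pm^\de$ from $\phi_i^\de$ in the same way. Since the profiles have compact support, $M_\pm\ge0$, with equality only if $F_\pm\equiv0$. In one case we need a rate of convergence:
\begin{equation}\label{weak}
\|F_-^\de\|_{L^\infty}=O(\de^{\beta_0})\quad\text{for some }\beta_0>\ve .
\end{equation}
This holds automatically if $M_-=0$ and the profiles do not depend on $\de$.

\begin{theorem}\label{main}
Let $p\ge1$ and $0<\ve<1$. If $p\ge p_c$ and $M_-=0$, assume \eqref{weak}.
\begin{itemize}
\item[(1)] If $p<p_c$ and $(\phi_0,\phi_1)\not\equiv0$, then
\[
\lim_{\de\to0}\frac{T_\de-1}{\ell}=\frac1{\max\{M_+,M_-\}}.
\]
\item[(2)] If $p=p_c$, then $\lim_{\de\to0}T_\de=\min\{T_+,T_-\}$, where
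\[
T_+=\Big(1-\frac{p-1}{M_+}\Big)^{-\frac1{p-1}},\qquad T_-=2-\Big(1+\frac{p-1}{M_-}\Big)^{-\frac1{p-1}},
\]
with $T_+=\infty$ if $M_+\le p-1$ and $T_-=\infty$ if $M_-=0$. If $M_-=0$ and $M_+<p-1$, then $T_\de=\infty$ for all small $\de$.
\item[(3)] If $p>p_c$ and $M_->0$, then
\[
\lim_{\de\to0}\ell^{\frac1{p-1}}(2-T_\de)=\Big(\frac{M_-}{p-1}\Big)^{\frac1{p-1}}.
\]
If $p>p_c$ and $M_-=0$, then $T_\de=\infty$ for all small $\de$.
\item[(4)] In {\rm(1)}, in {\rm(2)} with $\min\{T_+,T_-\}<\infty$, and in {\rm(3)} with $M_->0$, a shock forms at time $T_\de$ for all small $\de$. That is, $\sup_{t<T_\de}\|\p\phi(t)\|_{L^\infty}=o(1)$ as $\de\to0$, the minimum of the inverse foliation density of the outgoing or the incoming characteristic surfaces tends to $0$ as $t\to T_\de$, and
\[
C_\de^{-1}\le (T_\de-t)\|\p^2\phi(t)\|_{L^\infty}\le C_\de\qquad\text{for $t$ near $T_\de$}.
\]
Outside the shells $|t-r|\le3\de$ and $|t+r-2|\le3\de$, the derivatives $\p^2\phi$ stay bounded.
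\end{itemize}
\end{theorem}

\begin{remark}
The case $j=1$ of \eqref{constraint} implies $M_-=0$ and $F_+=\phi_1$. For $p\ge p_c$ it also implies \eqref{weak} with $\beta_0=1$. Condition \eqref{large} then says that $M_+>1$ for $p<p_c$, and that $T_+<2$ for $p=p_c$. So Theorem \ref{main} recovers the shock formation of \cite{LY} and the global existence of \cite{DLY}. At $p=p_c$ it shows that the true threshold for $\max\phi_1^{p-1}\p_\rho\phi_1$ is $2(p-1)/p$.
\end{remark}

\begin{remark}
By (3), the exponent $p_c$ separates blow-up from global existence only for outgoing pulses. For $p>p_c$ an incoming pulse breaks at distance about $\ell^{-1/(p-1)}$ from the origin. This distance tends to $0$ but is much larger than $\de$. For $p=2$, Miao \cite{Mi} obtained shocks from specially prepared incoming pulses launched at an arbitrarily large radius. After rescaling, this is the same mechanism. Focusing pulses for semilinear equations were studied by Carles and Rauch \cite{CR}.
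\end{remark}

\begin{remark}
The number $\ve$ in \eqref{weak} cannot be lowered. For $0<\beta_0<\ve$, the profiles $\de^{\beta_0}(g,\p_\rho g)$ with $g\not\equiv0$ lead to a shock, by the theorem with $\ve-\beta_0$ in place of $\ve$.
\end{remark}

\begin{remark}
In the borderline case $p=p_c$, $M_-=0$, $M_+=p-1$, we prove only that $T_\de\to\infty$. The limit profiles do not decide whether $T_\de$ is finite. Indeed, by (2), multiplying them by $1+o(1)$ or $1-o(1)$, with a positive $o(1)$ that decays slowly enough, produces either behavior.
\end{remark}

The proof uses an optical function, as do \cite{Ali2,Ch1,MY,Sp,LY}, but it does not rely on the estimates of those works. Its ingredients are the following.

$\bullet$ After a time $O(\de)$ the two pulses separate, and each has improved derivatives along its own direction of motion. This observation is taken from \cite{DLY,DXY1}. We then use a logarithmic radial variable, in which all regimes of $p$ and both directions are governed by one equation with a small parameter $\nu$.

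$\bullet$ In optical coordinates we write this equation as a first order system and estimate Alinhac's good unknowns \cite{Ali1}. No derivative is lost, so no elliptic estimates are needed. Estimates without loss in coordinates of this kind were obtained for the Euler equations by Shkoller and Vicol \cite{SV}.

$\bullet$ The top order energy may grow near the shock, near the focus and at infinity, but its growth exponent does not depend on the number of derivatives. Near the shock this principle is due to Christodoulou \cite{Ch1}. We replace his descent scheme by a single interpolation, which removes all three kinds of growth at once.

$\bullet$ Lower bounds for $T_\de$ require control of the whole region behind the pulses. A cutoff along flat cones reduces this to a small data problem.

Section \ref{s2} sets up the coordinates and equations. Sections \ref{s3}--\ref{s5} describe a single pulse up to its first singularity. Section \ref{s6} treats the region behind the pulses, and Section \ref{s7} proves Theorem \ref{main}. The initial layer is handled in the Appendix.

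We use the following conventions.
\begin{itemize}
\item $\p=(\p_t,\p_x)$ and $\Box=\p_t^2-\Delta$. The $\Omega_i$ are the Euclidean rotation fields, so $\Delta_{\mathbb S^2}=\sum\Omega_i^2$.
\item $\Gamma^\al$ is a product of $|\al|$ fields from $\{\de\p_t,\de\p_{x^i},\Omega_i\}$.
\item Constants in $\les$ and $O(\cdot)$ are independent of $\de$ and of the point in spacetime. They may depend on the number of derivatives. Only finitely many derivatives are used, and $\de$ is always chosen last.
\end{itemize}

\section{Some preliminaries}\label{s2}

Equation \eqref{eq} is a symmetric hyperbolic system for $\p\phi$. By the standard local theory \cite[Chapter 2]{Ma} and finite speed of propagation, $\phi$ is unique and supported in $\{2-\de-t\le r\le t\}$, and
\begin{equation}\label{cont}
\text{if $T_\de<\infty$ and $|\p\phi|\le\tfrac12$ for $t<T_\de$, then $\p^2\phi$ is unbounded on $[1,T_\de)\times\mathbb R^3$.}
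\end{equation}
We also use the local energy estimate for the flat wave operator (see \cite[Section 2]{KSS}). For $\psi$ smooth and compactly supported in $x$, and with a constant independent of $R>0$ and $t$,
\begin{equation}\label{LE}
\|\p\psi\|_{L^2([t_1,t]\times\{r\le R\})}\les R^{\frac12}\Big(\|\p\psi(t_1)\|_{L^2}+\int_{t_1}^t\|\Box\psi\|_{L^2}\,dt'\Big).
\end{equation}

\begin{lemma}\label{flat}
Let $n\ge8$. Let $\varphi$ be smooth on $[t_1,T]\times\mathbb R^3$ and supported in $r\le t$, with $\Box\varphi+(\p_t\varphi)^p\p_t^2\varphi=\F$. Set
\begin{gather*}
Q(t)=\sum_{|\al|\le n-4}\|\p\Gamma^\al\varphi(t)\|_{L^\infty},\qquad I=\de^{-1}\int_{t_1}^TQ^p\,dt,\\
B=\de^{\ve-\frac32}\sum_{|\al|\le n}\Big(\|\p\Gamma^\al\varphi(t_1)\|_{L^2}+\int_{t_1}^T\|\Gamma^\al\F\|_{L^2}\,dt\Big).
\end{gather*}
If $Q\le\frac12$ and $I\le1$, then
\begin{equation}\label{flatest}
|\p\Gamma^\al\varphi|\les\frac{\de^{1-\ve}B}{r+\de}\quad(|\al|\le n-4),\qquad \de^{-1}\int_{t_1}^TQ^2\,dt\les\de^{-2\ve}B^2 .
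\end{equation}
\end{lemma}

\begin{proof}
Let $v=\p_t\varphi$ and $\mathcal E=\sum_{|\al|\le n}\|\p\Gamma^\al\varphi\|_{L^2}$. The fields $\Gamma$ commute with $\p_t$ and $\Delta$, so
\[
\big((1+v^p)\p_t^2-\Delta\big)\Gamma^\al\varphi=\Gamma^\al\F-\de^{-1}[\Gamma^\al,v^p]\,\de\p_tv .
\]
For $|\al|\le n$ the commutator is a sum of products of $p+1$ factors $\Gamma^\beta v$ with $|\beta|\le n$. All factors but one have $|\beta|\le\lfloor\frac{n+1}2\rfloor\le n-4$. The last term is therefore $O(\de^{-1}Q^p\mathcal E)$ in $L^2$. Also $|\p_t(v^p)|\les\de^{-1}Q^p$. The energy inequality and $I\le1$ give $\mathcal E\les\de^{3/2-\ve}B$.

Apply Sobolev's inequality in $(r/\de,\om)$ if $r\ge2\de$, and on a ball of radius $\de$ otherwise. This gives
\begin{equation}\label{sob}
|g(x)|\les\de^{-\frac12}(r+\de)^{-1}\sum_{|\beta|\le3}\|\Gamma^\beta g\|_{L^2(\{x':\,||x'|-r|\le\de\})},
\end{equation}
and the first estimate follows.

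For $|\al|\le n-1$ we have $\|\Box\Gamma^\al\varphi\|_{L^2}\les\|\Gamma^\al\F\|_{L^2}+\de^{-1}Q^p\mathcal E$. Summing \eqref{LE} over $R=2^j\de$, $j\ge0$, yields $\|(r+\de)^{-1}\p\Gamma^\al\varphi\|_{L^2_{t,x}}\les\de^{1-\ve}B$. By \eqref{sob}, $\|Q\|_{L^2_t}\les\de^{1/2-\ve}B$.
\end{proof}

\subsection{Rescaled variables}

Let $\si=+1$ for the outgoing pulse and $\si=-1$ for the incoming one. The index $\si$ is omitted when it is fixed. Define
\[
s=s_\si=\frac{t-1-\si(r-1)}\de,\qquad y=\frac\si\la\ln r,\qquad \theta(t)=\frac\si\la\ln\big(1+\si(t-1)\big),
\]
\[
\nu(y)=\frac\de{\la r},\qquad a(y)=\frac\la\ell r^{1-p},\qquad A(y)=\int_0^ya(y')\,dy'.
\]
Then $\nu_0:=\nu(0)=\max\{\de,\de^{(1-\ve)p}\}\to0$ and $a(0)\le1$. Moreover $|\nu^{(j)}|\le\nu$, $|a^{(j)}|\les a$, and
\begin{equation}\label{anu}
a\nu=\Big(\frac{\de^{1-\ve}}r\Big)^p,\qquad \A_\si(t):=A(\theta(t))=\frac1\ell\int_1^t\frac{dt'}{(1+\si(t'-1))^p}.
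\end{equation}
Write $\na=(\p_y,\la\Omega_1,\la\Omega_2,\la\Omega_3)$. For $V=(V_0,\dots,V_3)$, the divergence of the field $V\cdot\na$ with respect to $dy\,d\om$ is $\na\cdot V$.

In the coordinates $(s,y,\om)$ we have $\de\p_t=\p_s$ and $\si\de\p_r=-\p_s+\nu\p_y$. Hence, for any $\varphi=\de^{2-\ve}\Psi/r$,
\begin{equation}\label{conj}
\Box\varphi+(\p_t\varphi)^p\p_t^2\varphi=\de^{-\ve}\frac\nu r\Big\{2\Psi_{sy}+a\Psi_s^p\Psi_{ss}-\na\cdot(\nu\na\Psi)\Big\}.
\end{equation}
In particular $\Phi=\de^{\ve-2}r\phi$ satisfies
\begin{equation}\label{Phi}
2\Phi_{sy}+a\Phi_s^p\Phi_{ss}=\na\cdot(\nu\na\Phi),\qquad \Phi=0\ \text{ for }s\le-1.
\end{equation}

Put $f=f_\si(s,\om)=F_\si^\de(-\si s,\om)$. This function vanishes for $|s|\ge1$, and
\begin{equation}\label{fm}
\min\tfrac12\p_s(f_\si^p)=-M_\si^\de,\qquad \int_{\mathbb R}f_\pm\,ds=\frac12\int_{\mathbb R}\phi_1^\de\,d\rho=:m(\om).
\end{equation}
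The next lemma is proved in the Appendix.

\begin{lemma}\label{layer}
For small $\de$ we have $T_\de>1+20\de$. For $1\le t\le1+20\de$,
\begin{equation}\label{lin}
|\Gamma^\al(\Phi-\Phi_{\rm lin})|\les\nu_0,\qquad \Phi_{\rm lin}=\int_{-\infty}^{s_+}f_+\,ds+\int_{-\infty}^{s_-}f_-\,ds-m.
\end{equation}
In the part of this slab where $s_{-\si}\ge1$, each derivative of $\Phi$ in $(s_\si,y,\om)$ is $O(1)$.
\end{lemma}

\subsection{The optical function and the structure equations}

Let $y_0$ be the value of $y$ at $r=1+3\si\de$. For $-1\le u\le4$, define $h(u,y,\om)$ by
\begin{equation}\label{eik}
2h_y+\nu|\na h|^2=a\,\Phi_s(h,y,\om)^p,\qquad 1+\nu h_y>0,\qquad h|_{y=y_0}=u.
\end{equation}
From now on $(u,y,\om)$ are the independent variables, except in derivatives of $\Phi$. Set
\begin{gather*}
W=\Phi_s(h,y,\om),\qquad \xi=(\na\Phi)(h,y,\om),\qquad J=h_u,\\
q=(1,0,0,0)+\nu\na h,\qquad L=q\cdot\na,\qquad b=paW^{p-1}.
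\end{gather*}

The surface $s=h(u,\cdot)$ is the graph $t=1+\si(r-1)+\de h$, whose spatial gradient has length $|q|$. Equation \eqref{eik} says that $|q|^2=1+(\p_t\phi)^p$. These surfaces are therefore characteristic, and $\de u$ is an optical function as long as $J>0$. Its inverse foliation density is
\begin{equation}\label{ifd}
\frac1{(1+(\p_t\phi)^p)\,\p_t(\de u)}=\frac J{1+(\p_t\phi)^p}.
\end{equation}
On $u=-1$ we have $h=-1$, and $W,\xi$ vanish there to infinite order.

\begin{lemma}
The functions $W,\xi,h$ satisfy
\begin{align}
2W_y+\nu\na h\cdot\na W&=\na\cdot(\nu\xi),\label{E1}\\
\xi_u&=J\na W-W_u\na h,\label{E2}\\
2h_y+\nu|\na h|^2&=aW^p,\label{E3}\\
2LJ&=bW_u=b\,\Phi_{ss}J.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
The chain rule gives $W_u=J\Phi_{ss}$, $\na W=\na\Phi_s+\Phi_{ss}\na h$ and $\xi_u=J\na\Phi_s$. This proves \eqref{E2}. Equation \eqref{E3} is \eqref{eik}, and \eqref{E4} is its $u$-derivative. By \eqref{E3}, the left side of \eqref{E1} equals $2\Phi_{sy}+a\Phi_s^p\Phi_{ss}+\nu\na h\cdot\na\Phi_s$. The right side equals $\na\cdot(\nu\na\Phi)+\nu\na h\cdot\na\Phi_s$. These agree by \eqref{Phi}.
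\end{proof}

If $\nu$ is replaced by $0$, then \eqref{E1} and \eqref{E3} are solved by $W=f(u,\om)$ and $h=h^0$, where
\begin{equation}\label{h0}
h^0=u+\tfrac12A(y)f^p,\qquad J^0:=h^0_u=1+\tfrac12A(y)\p_u(f^p).
\end{equation}
In the new variables the rescaled time $\theta(t)$ is the function
\begin{equation}\label{Theta}
\Theta=y+\frac\si\la\ln(1+\si\la\nu h),\qquad d\Theta=\frac{dy+\nu\,dh}{1+\si\la\nu h}.
\end{equation}

\begin{definition}
We call $h$ \emph{regular up to $\theta$} if it is a smooth solution of \eqref{eik} on a set
\[
D_\theta=\{-1\le u\le4,\ y_0\le y\le y_\theta(u,\om),\ \om\in\mathbb S^2\},
\]
with $J>0$ and $\Theta_y>0$ in $D_\theta$, and with $\Theta=\theta$ on $\Sigma_\theta=\{y=y_\theta(u,\om)\}$.
\end{definition}

Let $Z^\al$ denote a product of $|\al|$ fields from $\{\p_u,\p_y,\Omega_i\}$, and let $\|g\|_{C^j}=\max_{|\al|\le j}\sup|Z^\al g|$. Put $t_0=1+8\de$ and $\theta_0=\theta(t_0)$. The following lemma is also proved in the Appendix.

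\begin{lemma}\label{start}
For small $\de$, $h$ is regular up to $\theta_0$. For each fixed $j$,
\[
\|W-f\|_{C^j(D_{\theta_0})}+\|h-h^0\|_{C^j(D_{\theta_0})}\les\nu_0,\qquad \|\xi\|_{C^j(D_{\theta_0})}\les1.
\]
\end{lemma}

\section{Bootstrap assumptions and lower order $L^\infty$ estimates}\label{s3}

In Sections \ref{s3}--\ref{s5} the sign $\si$ is fixed. Put $\gamma=\ve/4$.

\begin{definition}
Let $\bar T=\bar T(\de)\in(t_0,\infty]$, with $\bar T<2$ if $\si=-1$, and put $Y=\theta(\bar T)+1$. We call $\bar T$ \emph{admissible} if there are constants $C_*$ and $c_0\in(0,\frac14]$, independent of small $\de$, such that:
\begin{itemize}
\item[(H1)] $a+A\le C_*$ for $0\le y<Y$;
\item[(H2)] $\ka:=\sup_{0\le y<Y}\nu(y)e^{2\gamma y}\to0$ as $\de\to0$;
\item[(H3)] $J^0_y\le-2c_0$ at every point with $0\le y<Y$ and $J^0\le2c_0$.
\end{itemize}
\end{definition}

The aim of these three sections is the following description of one pulse.

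\begin{proposition}\label{pulse}
Let $\bar T$ be admissible. There is an integer $k\ge20$ such that, for small $\de$ and all $t_0\le t<\min\{T_\de,\bar T\}$, the function $h$ is regular up to $\theta=\theta(t)$ and
\begin{equation}\label{goal}
\|W-f\|_{C^k(D_\theta)}+\|h-h^0\|_{C^k(D_\theta)}\les\ka .
\end{equation}
\end{proposition}

As bootstrap assumption, suppose that $h$ is regular up to $\theta_1=\theta(t_1)$ for some $t_1<\min\{T_\de,\bar T\}$, and that
\begin{equation}\label{boot}
\|W-f\|_{C^k(D_{\theta_1})}+\|h-h^0\|_{C^k(D_{\theta_1})}\le c_0 .
\end{equation}
Below, $\theta_0\le\theta\le\theta_1$. The symbol $C_0$ denotes constants that depend only on $p$, $c_0$, $C_*$ and a bound for $\|f\|_{C^1}$. It is essential that \emph{$C_0$ does not depend on $k$}.

As long as $y<Y$, \eqref{boot} and \eqref{Theta} show that $\Theta-y=O(\ka)$ in $C^k$. Following the $y$-lines, we conclude that $D_{\theta_1}\subset\{y<Y\}$ and that $y_\theta-\theta=O(\ka)$ in $C^k$. For small $\de$ we then have
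\begin{equation}\label{low}
\tfrac12\le\Theta_y\le2,\qquad |W|+|W_u|+|b|+J+|J_y|+|LJ|\le C_0 .
\end{equation}

\begin{lemma}\label{transport}
In $D_\theta$ we have $|Z^\al\xi|\les\|(W,h)\|^2_{C^{|\al|+1}(D_\theta)}$ and
\begin{equation}\label{tr}
|Z^\al W_y|+|Z^\al(2h_y-aW^p)|\les\nu\,\|(W,h)\|^2_{C^{|\al|+2}(D_\theta)}.
\end{equation}
In particular $\xi=O(1)$ and $LW_u=O(\nu)$.
\end{lemma}

\begin{proof}
Since $J>0$, we have $\Theta_u>0$. So the $u$-segment from a point of $D_\theta$ back to $u=-1$ lies in $D_\theta$. Differentiating \eqref{E2} and integrating along this segment gives the bound for $\xi$. Then \eqref{tr} follows from \eqref{E1} and \eqref{E3}.
\end{proof}

Define
\[
\mu(\theta)=\min\Big\{c_0,\ \min_{\Sigma_\theta}J\Big\},\qquad \Lambda(\theta)=\frac{e^\theta}{\mu(\theta)}.
\]

\begin{lemma}\label{mu}
If $\theta'<\theta$ and $\mu(\theta')<c_0$, then
\begin{equation}\label{mudec}
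\mu(\theta')\ge\mu(\theta)+\tfrac{c_0}2(\theta-\theta').
\end{equation}
Consequently $\mu$ is nonincreasing, and
\begin{equation}\label{muint}
\int_{\theta_0}^\theta\frac{d\theta'}{\mu(\theta')}\le\frac2{c_0}\ln\Lambda(\theta),\qquad \int_{\theta_0}^\theta e^{-\gamma\theta'}\mu(\theta')^{-\gamma}\,d\theta'\les1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{boot} and (H3),
\begin{equation}\label{Jy}
J\le c_0\quad\Longrightarrow\quad J_y\le-c_0 .
\end{equation}
Follow the $y$-line from a minimum point of $J$ on $\Sigma_{\theta'}$ up to $\Sigma_\theta$. Along it $J$ stays below $c_0$, and $\Theta_y\le2$. This gives \eqref{mudec}.

Thus $\{\theta'\le\theta:\mu(\theta')<c_0\}$ is either empty or an interval ending at $\theta$, of length at most $2$. By \eqref{mudec}, it contributes at most $\frac2{c_0}\ln\frac1{\mu(\theta)}$ to the first integral and at most $\int_0^2(c_0z/2)^{-\gamma}dz$ to the second. Elsewhere $\mu=c_0$.
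\end{proof}

\section{Energy estimates for the good unknowns}\label{s4}

\begin{proposition}\label{energy}
Let $N=2k-2$. There is a constant $K$, independent of $k$, such that under \eqref{boot} and for small $\de$,
\begin{equation}\label{top}
\sum_{|\al|\le N}\int_{\Sigma_\theta}\big(|Z^\al W|^2+|Z^\al h|^2\big)\,du\,d\om\les\Lambda(\theta)^{2K}.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. Defining the good unknowns}

Let $\eta\in(0,1)$ be a number depending on $N$, to be fixed in Step 3. In this proof $C$ and the constants in $O(\cdot)$ may depend on $N$ and $\eta$, whereas $C_N$ does not depend on $\eta$. For $1\le|\al|\le N$ write $\dot g=\eta^{|\al|}Z^\al g$, and set
\[
G=J\dot W-W_u\dot h,\qquad \zeta=\dot\xi+\dot W\na h-\dot h\na W .
\]
With all sums taken over $1\le|\al|\le N$, define
\[
P=\sum(G^2+\dot h^2),\qquad H=\nu\sum|\zeta|^2,\qquad S^2=1+\sum(\dot W^2+\dot h^2)+H .
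\]
By \eqref{low} and Lemma \ref{transport},
\begin{equation}\label{SP}
\sum(\dot W^2+\dot h^2)\le C_0\frac P{J^2},\qquad |Z^\beta W|+|Z^\beta h|+\sqrt\nu\,|Z^\beta\xi|=O(S)\quad(|\beta|\le N).
\end{equation}

{\bf Step 2. Commuting the equations}

Apply $\eta^{|\al|}Z^\al$ to \eqref{E1}--\eqref{E3}. We obtain
\begin{align}
2\dot W_y+\nu\na h\cdot\na\dot W+\nu\na\dot h\cdot\na W&=\na\cdot(\nu\dot\xi)+O(\sqrt\nu S),\label{C1}\\
\dot\xi_u&=J\na\dot W+\dot h_u\na W-\dot W_u\na h-W_u\na\dot h+O(S),\label{C2}\\
2L\dot h&=b\dot W+R,\qquad |R|\le(C_N\eta+C\nu)S.\label{C3}
\end{align}
To justify the remainders, note that the span of the fields $Z$ is closed under brackets. Each omitted term coming from $\na h\cdot\na W$, $h_u\na W$, $W_u\na h$ or $|\na h|^2$ is a product of two derivatives of $(W,h)$. Each has order at most $N$, and the total order is at most $N+2=2k$. So one factor is bounded by \eqref{boot}, and the other is $O(S)$. The omitted terms from $\na\cdot(\nu\xi)$ are $O(\nu|Z^\beta\xi|)=O(\sqrt\nu S)$ with $|\beta|\le N$. Finally, in each term of $Z^\al(aW^p)-bZ^\al W$, every factor $W$ carries fewer than $|\al|$ derivatives, and all but one carry at most $k$. After multiplication by $\eta^{|\al|}$, these terms are bounded by $C_N\eta S$.

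From the definitions of $\zeta$ and $G$,
\begin{align*}
\na\cdot(\nu\zeta)&=\na\cdot(\nu\dot\xi)+\nu\na\dot W\cdot\na h-\nu\na\dot h\cdot\na W+O(\nu S),\\
\zeta_u&=\dot\xi_u+\dot W_u\na h-\dot h_u\na W+O(S),\\
\na G&=J\na\dot W-W_u\na\dot h+O(S).
\end{align*}
So \eqref{C1} and \eqref{C2} become
\begin{equation}\label{C4}
2L\dot W=\na\cdot(\nu\zeta)+O(\sqrt\nu S),\qquad \zeta_u=\na G+O(S).
\end{equation}
Next,
\[
2LG=2(LJ)\dot W+2JL\dot W-2(LW_u)\dot h-2W_uL\dot h .
\]
By \eqref{E4} and \eqref{C3}, the two terms $bW_u\dot W$ cancel. Since $LW_u=O(\nu)$, we get
\begin{equation}\label{C5}
2LG=J\,\na\cdot(\nu\zeta)+R',\qquad |R'|\le(C_N\eta+C\sqrt\nu)S .
\end{equation}

{\bf Step 3. Deriving a divergence inequality}

Multiply \eqref{C5} by $G/J$, \eqref{C3} by $\dot h/J$, and the second equation of \eqref{C4} by $\nu\zeta$. Adding and summing over $\al$ gives
\[
\na\cdot\Big(\frac PJq-\nu\sum G\zeta\Big)+\frac12H_u
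=(\na\cdot q)\frac PJ-(LJ)\frac P{J^2}+\frac1J\sum(GR'+\dot hR)+O(\sqrt\nu S^2).
\]
We have $\na\cdot q=O(\nu)$ and $\nu\le\ka$. By \eqref{low} and the Cauchy--Schwarz inequality, the right side is at most
\[
C_0J^{-2}P+(C_N\eta^2+C\sqrt\ka)S^2 .
\]
Fix $\eta$ with $C_N\eta^2\le\frac14$, and then take $\de$ so small that $C\sqrt\ka\le\frac14$. By \eqref{SP}, the right side is now at most $C_0J^{-2}P+1+\frac12H$. The weight $e^{-u}$ absorbs the last term:
\begin{equation}\label{div}
\na\cdot\Big(e^{-u}\Big[\frac PJq-\nu\sum G\zeta\Big]\Big)+\p_u\Big(\frac12e^{-u}H\Big)\le C_0\Big(1+\frac P{J^2}\Big).
\end{equation}

{\bf Step 4. Integrating between two time slices}

Integrate \eqref{div} over $D_\theta\setminus D_{\theta_0}$ with respect to $du\,dy\,d\om$. The flux through $u=-1$ vanishes, because $\zeta=0$ there. The flux through $u=4$ is nonnegative. The flux through $\Sigma_{\theta_0}$ is $O(1)$ by Lemma \ref{start}. By \eqref{Theta}, the flux through $\Sigma_\theta$ is
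\[
\int_{\Sigma_\theta}\frac{e^{-u}}{1+\nu h_y}\Big\{\frac{|q|^2P}J-\nu\sum G\,q\cdot\zeta+\frac12\nu^2J\sum|\zeta|^2\Big\}\,du\,d\om .
\]
Since $\nu|G\,q\cdot\zeta|\le\frac{|q|^2G^2}{2J}+\frac12\nu^2J|\zeta|^2$, the expression in braces is at least $|q|^2P/(2J)$. Also $|q|=1+O(\ka)$. Hence $E(\theta)=1+\int_{\Sigma_\theta}J^{-1}P\,du\,d\om$ satisfies
\[
E(\theta)\le C+C_0\int_{\theta_0}^\theta\frac{E(\theta')}{\mu(\theta')}\,d\theta' .
\]
Gronwall's inequality and \eqref{muint} give $E\le C\Lambda^{2C_0/c_0}$. By \eqref{SP}, the left side of \eqref{top} is $O(E/\mu)$. So \eqref{top} holds with $K=C_0/c_0+\frac12$.
\end{proof}

\section{Higher order $L^\infty$ estimates}\label{s5}

In this section we prove Proposition \ref{pulse}. Since $K$ is independent of $k$, we may fix
\begin{equation}\label{k}
k\ge\max\{20,\ 4+4K/\gamma\}.
\end{equation}

{\bf Part 1. Interpolation}

Apply Sobolev's inequality on the three-dimensional graphs $\Sigma_{\theta'}$, $\theta_0\le\theta'\le\theta$. Using \eqref{top}, Lemma \ref{start} and the monotonicity of $\Lambda$, we get
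\begin{equation}\label{CN}
\|(W,h)\|_{C^{2k-4}(D_\theta)}\les\Lambda(\theta)^K .
\end{equation}
We claim that
\begin{equation}\label{interp}
\|(W,h)\|^2_{C^{k+2}(D_\theta)}\les\Lambda(\theta)^\gamma .
\end{equation}
Since $J=1$ at $y=y_0$ and $|J_y|\le C_0$, there is a constant $c_1>0$ such that $\mu(\theta)=c_0$ for $\theta\le c_1$. In this range $\Lambda$ is bounded, and \eqref{CN} implies \eqref{interp}.

For $\theta\ge c_1$, recall that $y_0=O(\nu_0)$ and that $y_\theta-\theta=O(\ka)$ in $C^1$. So $D_\theta$ satisfies an interior cone condition, uniformly in $\theta$ and $\de$. The usual interpolation inequality for sup norms, applied on each cone, gives
\[
\|g\|_{C^{k+2}(D_\theta)}\les\|g\|_{C^k(D_\theta)}^{1-\frac2{k-4}}\,\|g\|_{C^{2k-4}(D_\theta)}^{\frac2{k-4}} .
\]
Now \eqref{boot}, \eqref{CN} and \eqref{k} yield \eqref{interp}.

\medskip
{\bf Part 2. Improvement of the bootstrap assumption}

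By \eqref{tr}, \eqref{interp} and (H2), for $|\al|\le k$ we have on $\Sigma_\theta$
\[
|Z^\al W_y|+|Z^\al(2h_y-aW^p)|\les\ka\,e^{-\gamma\theta}\mu(\theta)^{-\gamma}.
\]
Integrate along the $y$-lines from $\Sigma_{\theta_0}$. By \eqref{muint}, Lemma \ref{start} and $\nu_0\le\ka$, we obtain $\|W-f\|_{C^k(D_{\theta_1})}\les\ka$. Next,
\[
2(h-h^0)_y=a(W^p-f^p)+(2h_y-aW^p).
\]
Since $\int_0^Y a\,dy\le C_*$, the same integration gives $\|h-h^0\|_{C^k(D_{\theta_1})}\les\ka$. The constants do not depend on $\theta_1$. Thus \eqref{boot} implies \eqref{goal}, which improves \eqref{boot} for small $\de$.

\medskip
{\bf Part 3. Continuation of the optical function}

The bootstrap assumption holds at $t_1=t_0$ by Lemma \ref{start}. Let $t_2$ be the supremum of the times $t_1$ at which it holds, and suppose that $t_2<\min\{T_\de,\bar T\}$. Then $\Phi$ is smooth up to and beyond $t_2$. By \eqref{E4}, $J$ has a positive lower bound for $t<t_2$.

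The function $h$ is generated by the characteristic strips of \eqref{eik} issuing from $y=y_0$. These solve a smooth system of ordinary differential equations. They stay in a compact set by \eqref{goal}, so they extend past $t_2$. Their projections are the integral curves of $L$. The coefficients of $L$ are bounded in $C^1$, so its flow remains uniformly bi-Lipschitz up to $t_2$. The projection is therefore still a diffeomorphism for slightly larger times. Hence $h$ is regular beyond $\theta(t_2)$, and \eqref{boot} persists by Part 2. This contradiction proves Proposition \ref{pulse}. \qed

\section{Estimates behind the pulses}\label{s6}

We divide the situations of Theorem \ref{main} into two cases. In each we choose a time $\bar T$ and a set $\mathcal S$ of directions in which a pulse must be followed. Note that $p\ge p_c$ implies $p\ge2$ and $\la=1$.

\begin{itemize}
\item {\bf Case I:} $p<p_c$ with $(\phi_0,\phi_1)\not\equiv0$, or $p\ge p_c$ with $M_->0$. Let $M=\max\{M_+,M_-\}$ if $p<p_c$, and $M=M_-$ otherwise. Define $\bar T\in(1,2)$ by $\A_-(\bar T)=2/M$, and let $\mathcal S=\{+,-\}$.
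\item {\bf Case II:} $p\ge p_c$ and $M_-=0$. Let $\mathcal S=\{+\}$. Take $\bar T=\infty$ if $p>p_c$ or $M_+<p-1$. Otherwise let $\bar T>1$ be any fixed finite number.
\end{itemize}

\begin{lemma}\label{adm}
The time $\bar T$ is admissible for each $\si\in\mathcal S$. In Case II, $\ka=\de$.
\end{lemma}

\begin{proof}
We have $\bar T-1\gtrsim\la$, so $\bar T>t_0$ for small $\de$. Since $AJ^0_y=a(J^0-1)$, condition (H3) holds with a small $c_0$ whenever $A\les a$.

If $p<p_c$, then $\bar T-1\les\ell$, so $Y$ is bounded. The same is true if $p\ge p_c$, $\si=+1$ and $\bar T<\infty$. When $Y$ is bounded, $a/a(0)$ and $\nu/\nu_0$ are bounded above and below. This gives (H1), (H2) and $A\les a$.

If $p\ge p_c$ and $\si=-1$, then $a=\ell^{-1}e^{(p-1)y}=\ell^{-1}+(p-1)A$. Hence $A\le a\le a(Y)=e^{p-1}(\ell^{-1}+2(p-1)/M)\les1$. It follows that $e^Y\les\ell^{1/(p-1)}\le\de^{\ve-1}$, and so $\ka=\de e^{(1+2\gamma)Y}\les\de^{\ve/2}$.

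In Case II we have $\nu=\de e^{-y}$, so $\ka=\de$. If $\bar T=\infty$, then $a\le1$ and $A\le\frac1{(p-1)\ell}$. Therefore $J^0\ge1-\frac{M_+^\de}{(p-1)\ell}$, which is bounded below by a positive constant. So (H3) is vacuous for small $c_0$.
\end{proof}

From now on $\ka$ denotes the largest of its values for $\si\in\mathcal S$, and $t_0\le t<\min\{T_\de,\bar T\}$. Along $\Sigma_\theta$ with $\om$ fixed, $s=h$ has $u$-derivative $J/(1+\nu h_y)>0$. At $u=-1,1,4$ it takes the values $-1$, $1+O(\ka)$, $4+O(\ka)$. So Proposition \ref{pulse} covers the shell $-1\le s_\si\le3$, and $u\ge1$ wherever $2\le s_\si\le3$. The rest of the support is covered by the next result.

\begin{proposition}\label{behind}
At all points where $s_\si\ge3$ for every $\si\in\mathcal S$, we have $|\p\phi|+\de|\p^2\phi|=o(1)$, uniformly as $\de\to0$.
\end{proposition}

\begin{proof}
In Case I put $m_*=m$ and $\ka_1=\ka^{1/2}$. In Case II put $m_*=0$ and $\ka_1=\de^{\beta_1}$, where $\ve<\beta_1<\min\{1,\beta_0\}$. In Case II, interpolation between \eqref{weak} and the uniform $C^j$ bounds shows that $f_-$ and $m$ are $O(\ka_1)$ in every $C^j$. In both cases $\nu_0\le\ka\le\ka_1$.

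Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Set
\[
X=\prod_{\si\in\mathcal S}\chi(s_\si),\qquad \phi_*=\de^{2-\ve}\frac{m_*(\om)}r,\qquad \varphi=X(\phi-\phi_*).
\]
Since $s_++s_-\ge16$, the transition shells $\{2\le s_\pm\le3\}$ are disjoint. We shall apply Lemma \ref{flat} to $\varphi$, with $n=8$ and $t_1=t_0$.

\medskip
{\bf Part 1. Estimates in a transition shell}

Integration in $u$, together with \eqref{E2} and \eqref{E3}, gives
\[
\Phi=\int_{-1}^uWJ\,du',\qquad \Phi_y=\xi_0=\int_{-1}^u\Big(JW_y+\frac\nu2W_u|\na h|^2\Big)du'-\frac{aW^{p+1}}{2(p+1)}.
\]
For $u\ge1$ we have $f=0$, $h^0=u$ and $\int_{-1}^ufJ^0du'=m$. Use \eqref{goal} and \eqref{tr}. For $u\ge1$ and $|\al|\le10$ they give
\begin{equation}\label{buffer}
|Z^\al(\Phi-m_*)|\les\ka_1,\qquad |Z^\al\Phi_y|\les\nu+a\ka_1 .
\end{equation}
In this region $h-u=O(\ka)$ in $C^k$. So \eqref{buffer} also holds for derivatives in $(s,y,\om)$, and hence with $\Gamma^\al$ in place of $Z^\al$.

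\medskip
{\bf Part 2. Estimate of $B$}

On the support of $X$, the function $\Phi_{\rm lin}-m_*$ equals $0$ in Case I and $\int_{-\infty}^{s_-}f_-\,ds$ in Case II. Also, $\varphi(t_0)$ is supported in $|r-1|\le9\de$. By \eqref{lin}, the data contribute $O(\ka_1)$ to $B$.

By \eqref{conj}, the source is $\F=X\Delta\phi_*+\sum_{\si\in\mathcal S}\F_\si$, where $\F_\si$ is supported in $2\le s_\si\le3$ and
\[
\F_\si=\de^{-\ve}\frac\nu r\Big\{2\chi'\Phi_y+a\big(\Psi_s^p\Psi_{ss}-\chi\Phi_s^p\Phi_{ss}\big)\Big\},\qquad \Psi=\chi(s)(\Phi-m_*).
\]
For $|\al|\le8$, \eqref{buffer} gives $\|\Gamma^\al\F_\si(t)\|_{L^2}\les\de^{1/2-\ve}\nu(\nu+a\ka_1)$, with $\nu$ and $a$ evaluated at $y=\theta(t)$. Since $\nu\,dt=\de\,d\theta$, (H1) and (H2) yield
\[
\int\|\Gamma^\al\F_\si\|_{L^2}\,dt\les\de^{\frac32-\ve}\int_0^Y(\nu+a\ka_1)\,d\theta\les\de^{\frac32-\ve}\ka_1 .
\]
The term $X\Delta\phi_*=\de^{2-\ve}Xr^{-3}\Delta_{\mathbb S^2}m_*$ occurs only in Case I. There $X$ is supported in $r\ge2-t$, and $\de/(2-\bar T)\le\ka$. Hence
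\[
\int\|\Gamma^\al(X\Delta\phi_*)\|_{L^2}\,dt\les\de^{2-\ve}\int_1^{\bar T}(2-t)^{-\frac32}dt\les\de^{\frac32-\ve}\ka^{\frac12}.
\]
Altogether $B\les\ka_1$.

\medskip
{\bf Part 3. The continuity argument}

At $t_0$ we have $Q=o(1)$. Suppose that $Q\le\frac12$ and $I\le1$ on some interval $[t_0,T]$. In Case I, \eqref{flatest} and \eqref{anu} give
\[
Q(t)\les\frac{\de^{1-\ve}\ka_1}{2-t}\les\ka^{\frac1p}\ka_1,\qquad I\les\ka_1^p\,\A_-(\bar T)\les\ka_1^p .
\]
In Case II we have $p\ge2$, and \eqref{flatest} gives
\[
Q\les\de^{\beta_1-\ve},\qquad I\le(\sup Q)^{p-2}\,\de^{-1}\!\int Q^2dt\les\de^{p(\beta_1-\ve)} .
\]
All these bounds are $o(1)$, uniformly in $T$. So they hold up to $\min\{T_\de,\bar T\}$.

Where $X=1$ we have $\phi=\varphi+\phi_*$. In Case I, $|\p\phi_*|+\de|\p^2\phi_*|\les\de^{1-\ve}/(2-\bar T)\les\ka^{1/p}$ there. In Case II, $\phi_*=0$. The proposition follows.
\end{proof}

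\section{Shock formation and global existence}\label{s7}

\subsection{The lifespan}

In the shell $-1\le s_\si\le3$, each component of $\p\phi$ is $\de^{1-\ve}/r$ times a linear combination of $W$, $\xi$ and $\Phi$ with smooth bounded coefficients. The coordinate derivatives for $(s,y,\om)$ are $J^{-1}\p_u$ and $\na-J^{-1}(\na h)\p_u$. By \eqref{goal} and \eqref{anu},
\begin{equation}\label{shell}
|\p\phi|\les\ka^{\frac1p},\qquad |\p^2\phi|\le\frac{C_\de}J,\qquad \p_t^2\phi=\de^{-\ve}\frac{W_u}{rJ}.
\end{equation}
Moreover, \eqref{goal}, \eqref{h0}, \eqref{fm} and $y_\theta=\theta+O(\ka)$ give
\begin{equation}\label{minJ}
0<\min_{\Sigma_{\theta(t)}}J=1-M_\si^\de\A_\si(t)+O(\ka),\qquad t_0\le t<\min\{T_\de,\bar T\},\quad\si\in\mathcal S .
\end{equation}

Suppose that $T_\de<\bar T$. By \eqref{cont}, Lemma \ref{layer}, Proposition \ref{behind} and \eqref{shell}, $J$ cannot be bounded away from zero for all $\si\in\mathcal S$. Since $\mu$ is monotone, $\mu\to0$ as $t\to T_\de$ for some $\si\in\mathcal S$. Together with \eqref{minJ}, this proves
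\begin{equation}\label{law}
T_\de<\bar T\quad\Longrightarrow\quad\max_{\si\in\mathcal S}M_\si^\de\A_\si(T_\de)=1+O(\ka).
\end{equation}
Recall that $M_\si^\de\to M_\si$. For $p\ge2$, \eqref{anu} reads
\[
\A_+(t)=\frac{1-t^{1-p}}{(p-1)\ell},\qquad \A_-(t)=\frac{(2-t)^{1-p}-1}{(p-1)\ell}.
\]
For $p<p_c$ we have $\bar T\to1$, and so $\A_\pm(t)=(1+o(1))(t-1)/\ell$ on $[1,\bar T]$.

\medskip
{\bf Case I.} By the choice of $\bar T$, $\max_\si M_\si^\de\A_\si(\bar T)\ge2-o(1)$. So \eqref{minJ} forces $T_\de<\bar T$, and \eqref{law} applies. For $p<p_c$ this is (1). For $p=p_c$, the function $\max_\si M_\si\A_\si$ is independent of $\de$, strictly increasing, and equal to $1$ at $\min\{T_+,T_-\}$. Hence $T_\de\to\min\{T_+,T_-\}$. For $p>p_c$ we have $\A_+\le1/\ell\to0$. Hence $M_-\A_-(T_\de)\to1$, which is the limit in (3).

\medskip
{\bf Case II.} If $p>p_c$ or $M_+<p-1$, then $\bar T=\infty$, and $\sup_tM_+^\de\A_+(t)$ tends to a number less than $1$. By \eqref{law}, $T_\de=\infty$ for small $\de$.

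If $p=p_c$ and $M_+>p-1$, take $\bar T>T_+$. Then \eqref{minJ} forces $T_\de<\bar T$, and \eqref{law} gives $T_\de\to T_+$.

If $p=p_c$ and $M_+=p-1$, then $M_+\A_+(\bar T)<1$ for each finite $\bar T$. By \eqref{law}, $T_\de\ge\bar T$ for small $\de$. Thus $T_\de\to\infty$. This completes the proof of (1)--(3).

\subsection{The singularity}

In all the situations of (4) we have shown that $T_\de<\bar T$, and that $\mu\to0$ for some $\si\in\mathcal S$. By \eqref{ifd}, the minimum of the corresponding inverse foliation density tends to zero. The smallness of $\p\phi$, and the bound for $\p^2\phi$ outside the two shells, follow from Lemma \ref{layer}, Proposition \ref{behind} and \eqref{shell}.

Take any $\si$ for which $\mu\to0$, and let $\theta_*=\theta(T_\de)$. By \eqref{mudec} and \eqref{low}, for $\theta$ near $\theta_*$,
\[
\tfrac{c_0}2(\theta_*-\theta)\le\mu(\theta)\le C_0(\theta_*-\theta).
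\]
With \eqref{shell}, this gives $\|\p^2\phi(t)\|_{L^\infty}\le C_\de/(T_\de-t)$. At a minimum point of $J$ on $\Sigma_\theta$, \eqref{E4} and \eqref{Jy} give $|bW_u|=2|LJ|\ge c_0$. Hence $|W_u|\ge c_0/C_0$ there, and \eqref{shell} gives $|\p_t^2\phi|\ge C_\de^{-1}/(T_\de-t)$. Theorem \ref{main} is proved. \qed

\appendix
\section{The solution in the initial layer}

\begin{proof}[Proof of Lemma \ref{layer}]
Apply Lemma \ref{flat} to $\phi$, with $t_1=1$, $\F=0$ and $n$ large. Computing the time derivatives at $t=1$ from \eqref{eq} shows that $B\les1$. For $t\le1+20\de$ the support lies in $|r-1|\le21\de$. So \eqref{flatest} gives $Q\les\de^{1-\ve}$ and $I\les\de^{(1-\ve)p}$. By continuity and \eqref{cont}, $T_\de>1+20\de$.

Let $\tau=(t-1)/\de$. The bound for $Q$, and one integration in $r$, show that the derivatives of $\Phi$ in $(\tau,\rho,\om)$ are $O(1)$. Therefore
\[
\Phi_{\tau\tau}-\Phi_{\rho\rho}=\de^2r^{-2}\Delta_{\mathbb S^2}\Phi-\de^{(1-\ve)p}r^{-p}\Phi_\tau^p\Phi_{\tau\tau}=O(\nu_0),
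\]
together with its derivatives. The data are $(1+\de\rho)(\phi_0^\de,\phi_1^\de)$. Since $s_\pm=\tau\mp\rho$, the function $\Phi_{\rm lin}$ solves the homogeneous equation with data $(\phi_0^\de,\phi_1^\de)$. D'Alembert's formula gives \eqref{lin}.

We prove the last assertion by induction on the number of $y$-derivatives. Without $y$-derivatives it has just been shown, because $\p_s=\de\p_t$. Suppose it holds for at most $j$ of them, and let $g=\p_y^{j+1}\p_s^i\Omega^\beta\Phi$. Applying $\p_y^j\p_s^i\Omega^\beta$ to \eqref{Phi} gives
\[
(2\p_s-\nu\p_y)g-(j+1)\nu'g=O(1).
\]
The field $2\p_s-\nu\p_y=\de(\p_t-\si\p_r)$ preserves $s_{-\si}$ and increases $\tau$ at unit rate. At $\tau=0$, the condition $s_{-\si}\ge1$ means $s_\si\le-1$, where $g=0$. Integration over $0\le\tau\le20$ gives $g=O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{start}]
In the box $\{-2\le s\le5,\ 3\le\si\rho\le12\}$ we have $1\le\tau\le17$ and $s_{-\si}\ge4$. By Lemma \ref{layer}, the derivatives of $\Phi$ in $(s,y,\om)$ are $O(1)$ there. Write \eqref{eik} as
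\[
h_y=\frac{\Pi}{1+\sqrt{1+\nu\Pi}},\qquad \Pi=a\,\Phi_s(h,y,\om)^p-\nu\la^2\sum_i(\Omega_ih)^2 .
\]
For bounded $\Omega_ih$, this Hamilton--Jacobi equation has a Hamiltonian with uniformly bounded derivatives. The box has length $O(\nu_0)$ in $y$. The method of characteristics therefore gives a solution for $-1\le u\le4$ and $3\le\si\rho\le12$. Its derivatives are bounded, $h=u+O(\nu_0)$ and $J=1+O(\nu_0)$. The slice $t=t_0$ is $\si\rho=8-h$, which lies in this range. So $h$ is regular up to $\theta_0$, and $h,W,\xi$ are bounded in each $C^j(D_{\theta_0})$.

By \eqref{lin}, $W-f=O(\nu_0)$ on $y=y_0$, together with its derivatives in $(u,\om)$. By \eqref{E1}, $W_y=O(\nu_0)$ in each $C^j$. Hence $W-f=O(\nu_0)$ in each $C^j$. Then \eqref{E3} gives $(h-h^0)_y=O(\nu_0)$ in each $C^j$. On $y=y_0$ we have $h-h^0=-\frac12A(y_0)f^p=O(\nu_0)$, and the lemma follows.
\end{proof}

\end{document}
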